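\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{subsection}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bx}{\mathbf{x}}
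\newcommand{\one}{\mathbf{1}}
\newcommand{\AC}{\mathrm{AC}^0}
\DeclareMathOperator{\des}{des}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Nm}{N}
\newcommand{\Subsubsec}[1]{\par\medskip\noindent\refstepcounter{equation}\theequation.\ \textit{#1.}\ }

\begin{document}

\title[A lower bound for irreducibility testing]{Hilbert functions of irreducible polynomials and a lower bound for irreducibility testing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\FF_q$ be a finite field of characteristic $p$. In this paper, we prove that circuits of constant depth with AND, OR, NOT and $\mathrm{MOD}_p$ gates need size $\exp(n^{\Omega(1)})$ to decide whether a polynomial of degree at most $n$ over $\FF_q$ is irreducible, and likewise whether it is primitive. The proof uses restriction of scalars from a larger finite field, over which the Hilbert function of the irreducible polynomials is bounded below by that of the long cycles in a symmetric group. As a consequence, irreducibility of binary polynomials is not in $\AC[2]$. This settles the case left open by Allender, Bernasconi, Damm, von zur Gathen, Saks and Shparlinski, who treated all odd prime moduli.
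\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
For a prime $p$, the class $\AC[p]$ consists of the problems solved by circuits of polynomial size and constant depth with AND, OR, NOT and $\mathrm{MOD}_p$ gates of unbounded fan-in. Razborov \cite{Ra87} and Smolensky \cite{Sm87} showed that such circuits are approximated by polynomials of low degree over $\FF_p$. They deduced that majority, and counting modulo any other prime, lie outside this class. Starting from these theorems, Allender--Saks--Shparlinski \cite{ASS01} proved that primality of integers is not in $\AC[p]$ for any prime $p$.

The analogous question for polynomials was studied by Allender--Bernasconi--Damm--von zur Gathen--Saks--Shparlinski \cite{ABDGSS03}. They proved that irreducibility in $\FF_2[X]$ is not in $\AC[p]$ when $p$ is \emph{odd}. To our knowledge, the case $p=2$ has remained open since then. It is the most natural case, because parity and AND are the addition and multiplication of the ground field.

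The difficulty can already be seen in trial division. Deciding whether a binary integer is divisible by $3$ requires counting modulo $3$, and deciding whether a binary polynomial is divisible by $X+1$ requires counting modulo $2$. However, divisibility by \emph{any} fixed polynomial is a system of linear conditions over $\FF_2$, so it is easy for circuits with parity gates. Such circuits can perform a good deal of further arithmetic in characteristic two, see Healy--Viola \cite{HV06}. Lower bounds for them are known for cube roots and cubic residuosity in $\FF_{2^n}$, by the work of Kopparty \cite{Ko11}. The latter result amounts to the hardness of testing $X^3-a$ for irreducibility, but there the degree is fixed and the field is exponentially large.

Our goal is to prove the missing lower bound over $\FF_2$, and more generally over every fixed finite field in its own characteristic.

\subsection{Lower bounds for irreducibility and primitivity}
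Let $q$ be a power of $p$. Fix any encoding of the elements of $\FF_q$ by bit strings of a common length, and present a polynomial of degree at most $n$ by its $n+1$ coefficients. By a \emph{$p$-circuit} we mean a Boolean circuit with the gates listed above, and its \emph{size} is the number of gates. No uniformity is assumed. Recall that a monic polynomial of degree $d$ over $\FF_q$ is \emph{primitive} if it is irreducible and its roots generate $\FF_{q^d}^\times$. Our first theorem is the following.

\begin{theorem}\label{thm: main-1}
{\rm (See Sections~\ref{sec: irr} and \ref{sec: prim}.)} Given $q$ and a positive integer $\Delta$, there is $c>0$ such that the following hold for all sufficiently large $n$.
\begin{itemize}
\item[(1)] A $p$-circuit of depth $\Delta$ which decides irreducibility of the monic polynomials of degree at most $n$ over $\FF_q$ has size at least
\[
\exp\Big(c\,(n/\log n)^{1/(2\Delta)}\Big).
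\]
\item[(2)] A $p$-circuit of depth $\Delta$ which decides primitivity of these polynomials has size at least
\[
\exp\Big(c\,(n/\log n)^{1/(2\Delta+2)}\Big).
\]
\end{itemize}
\end{theorem}

The exponent $1/(2\Delta)$ is the one in Smolensky's bound for modular counting. Taking $q=2$ and using \cite{ABDGSS03} for the odd moduli, we obtain the polynomial counterpart of the theorem on primality:

\begin{corollary}
There is no prime $p$ for which irreducibility in $\FF_2[X]$ belongs to $\AC[p]$.
\end{corollary}

\begin{remark}
The paper \cite{ABDGSS03} also treats squarefreeness and coprimality for odd moduli. We do not decide whether these two problems lie in $\AC[2]$. Over large fields, greatest common divisors have piecewise \emph{algebraic} circuits of constant depth and polynomial size \cite{AW24}, \cite{BKRRSS25}. This gives no upper bound in $\AC[2]$, as those circuits multiply unboundedly many field elements in one gate.
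\end{remark}

\subsection{Approximation by polynomials of low degree}
Let $Q$ be a power of $p$, and let $K$ be an algebraic closure of $\FF_Q$. We identify the set $\cM$ of monic polynomials of degree $m$ over $\FF_Q$ with $\FF_Q^m$ through their coefficients, and we let $\cI\subset\cM$ be the set of irreducible ones. Every function $\cM\to K$ is given by a polynomial of total degree at most $m(Q-1)$. Theorem~\ref{thm: main-1} is derived from the following average-case result.

\begin{theorem}\label{thm: main-2}
{\rm (See Section~\ref{sec: approx}.)} There are absolute constants $c_1>0$ and $m_1$ with the following property. Suppose that $m\geq m_1$ and $Q\geq m^4$. Then every polynomial $F$ over $K$ in $m$ variables with $\deg F\leq c_1\sqrt m\,(Q-1)$ satisfies
\[
\#\{g\in\cM\mid F(g)\neq\one_{\cI}(g)\}\ \geq\ \frac{c_1}{\sqrt{\log m}}\cdot\frac{Q^m}{m}.
\]
\end{theorem}

\begin{remark}
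The zero polynomial makes $|\cI|\leq Q^m/m$ errors. Hence the number of errors above is optimal up to a factor $O(\sqrt{\log m})$.
\end{remark}

The main ingredient in the proof concerns the symmetric group $\fS_m$ on $[m]:=\{1,\dots,m\}$. Let $L:=K(t_1,\dots,t_m)$ be a field of rational functions. For $\lambda:[m]\to\ZZ_{\geq0}$, define
\[
f_\lambda:\fS_m\longrightarrow L,\qquad f_\lambda(\pi):=\prod_{j=1}^m t_j^{\lambda(\pi(j))}.
\]
Given $\cW\subset\fS_m$ and $\beta\in\ZZ_{\geq 0}$, let $h_\beta(\cW)$ be the dimension of the $L$-span of the restrictions $f_\lambda|_{\cW}$ with $\max\lambda\leq\beta$. Let $\cC\subset\fS_m$ be the set of $m$-cycles, and let $\cC'$ be its complement.

\begin{theorem}\label{thm: main-3}
{\rm (See Section~\ref{sec: construction}.)} Put $c_0:=10^{-5}$. For all $m$ larger than an absolute constant, we have
\[
\frac1{m!}\sum_{\beta=0}^{m-2}\big(h_\beta(\cC)+h_\beta(\cC')\big)\ \geq\ \frac{m-1}{2}+\frac{c_0}{\sqrt m}.
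\]
\end{theorem}

\Subsubsec{Strategy of the proof}
Here $(m-1)/2$ is the average number of descents of a permutation, and the lower bounds come entirely from the second term. The argument has four steps.
\begin{itemize}
\item[(1)] Take $Q=q^k$ with $k$ of order $\log n$, and feed the circuit with norms from $\FF_Q[X]$ to $\FF_q[X]$. Each input bit has degree at most $Q-1$ as a function on $\cM$. So a small circuit approximates $\one_\cI$ in degree a small multiple of $Q-1$ (see Section~\ref{sec: irr}).
\item[(2)] Such an approximation forces the Hilbert functions of $\cI$ and of its complement to add up to little more than that of $\cM$ (see Lemma~\ref{lem: defect}).
\item[(3)] The $Q$th power Frobenius permutes the roots of a polynomial in $\cM$. Treating the roots and their $Q$th powers as separate variables, we bound the two Hilbert functions from below in terms of $h_\beta(\cC)$ and $h_\beta(\cC')$ (see Proposition~\ref{prop: comparison}).
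\item[(4)] Letting groups of the variables $t_j$ tend to zero breaks $\fS_m$ into cells (see Lemma~\ref{lem: splitting}). We choose each group to be the image of the preceding one under the permutation. Then half of the $m$-cycles lie in cells on which being an $m$-cycle is a condition on a long product in $\fS_2$ or $\fS_3$. On these cells, modular counting supplies the second term (see Section~\ref{sec: ladders}).
\end{itemize}

\begin{remark}
The use of Hilbert functions for circuit lower bounds is due to Smolensky \cite{Sm93} (see also \cite{MR16}), and Step (2) is a variant of his inequality. Carrying out the Razborov--Smolensky method over an extension field goes back to \cite{Ko11}. The separation of $x$ and $x^Q$ in Step (3) is familiar from Stepanov's method \cite{St69}. The monomials in Step (4) are modelled on the descent basis of Garsia--Stanton \cite{GS84}, and the computation on a single cell adapts the argument of \cite{Sm87} for modular counting (cf.\ \cite{BL13}). What we add is the comparison in Step (3) and the choice of degeneration in Step (4). Together they take the place of a reduction from a known hard problem.
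\end{remark}

\subsection{Organization of this paper}
In Section~\ref{sec: Hilbert}, we fix notation, relate approximation to Hilbert functions, and compare the Hilbert functions on $\cM$ with those on $\fS_m$. In Section~\ref{sec: bounds}, we deduce Theorems~\ref{thm: main-2} and \ref{thm: main-1} from Theorem~\ref{thm: main-3}.

Section~\ref{sec: cells} introduces cells and the degeneration which splits them. In Section~\ref{sec: ladders}, we study a special kind of cell, called a ladder, and complete the proof of Theorem~\ref{thm: main-3}.

\section{Hilbert functions of sets of polynomials}\label{sec: Hilbert}

\subsection{Notation}
We keep the notation of the introduction and assume that $Q\geq m\geq2$. Put $\cR:=\cM\setminus\cI$. Logarithms are natural unless a base is shown. The degree of a polynomial in several variables is its total degree, and its \emph{partial degree} is its largest degree in a single variable.

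A function $\cM\to K$ \emph{has degree at most $d$} if it is given by a polynomial of degree at most $d$. For $\cS\subset\cM$, let $H_\cS(d)$ be the dimension of the space of restrictions of these functions to $\cS$. Put
\[
d_\beta:=\beta(Q-1),\qquad \delta(d):=H_\cI(d)+H_\cR(d)-H_\cM(d).
\]
We call $\delta$ the \emph{defect}.

\subsection{Upper bounds for the defect}
Reducing exponents by the relation $y^Q=y$ shows that
\begin{equation}\label{eqn: HM}
H_\cM(d)=\#\big\{(e_1,\dots,e_m)\in\{0,\dots,Q-1\}^m\ \big|\ e_1+\dots+e_m\leq d\big\}.
\end{equation}

\begin{lemma}\label{lem: HM}
We have
\[
\sum_{\beta=1}^{m-1}H_\cM(d_\beta)\leq\frac{m-1}{2}\,(Q^m+Q^{m-1}).
\]
Moreover, $\delta(d_\beta)\leq m^{-2}Q^m$ whenever $|\beta-m/2|\geq\sqrt{m\log m}$.
\end{lemma}

\begin{proof}
At most $Q^{m-1}$ of the vectors in $\{0,\dots,Q-1\}^m$ have a given sum. So the symmetry $e_i\mapsto Q-1-e_i$ in \eqref{eqn: HM} gives
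\[
H_\cM(d_\beta)+H_\cM(d_{m-\beta})\leq Q^m+Q^{m-1},
\]
and the first assertion follows by summation.

Each of $H_\cI(d)$ and $H_\cR(d)$ is at most $H_\cM(d)$, and their sum is at most $Q^m$. Hence
\[
\delta(d)\leq\min\{H_\cM(d),\ Q^m-H_\cM(d)\}.
\]
By Hoeffding's inequality \cite{Ho63}, a sum of $m$ independent random variables in $[0,1]$ deviates from its mean by at least $x$ in a given direction with probability at most $\exp(-2x^2/m)$. Applying this to the variables $e_i/(Q-1)$ proves the second assertion.
\end{proof}

\begin{lemma}\label{lem: defect}
Let $D\in\ZZ_{\geq0}$, and let $F$ be a polynomial of degree at most $d_D$ which agrees with $\one_\cI$ outside a set $E\subset\cM$. For every finite set $B\subset\ZZ_{\geq0}$, we have
\[
\sum_{\beta\in B}\delta(d_\beta)\leq D\,|\cI|+|B|\,|E|.
\]
\end{lemma}

\begin{proof}
Let $Z(d):=H_\cM(d)-H_\cR(d)$. This is the dimension of the space of functions of degree at most $d$ which vanish on $\cR$. Thus $Z$ is non-decreasing, $0\leq Z\leq|\cI|$, and $\delta=H_\cI-Z$.

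Choose a space of polynomials of degree at most $d_\beta$ which has dimension $H_\cI(d_\beta)$ and restricts injectively to $\cI$. Its members $P$ which vanish on $E$ form a subspace of codimension at most $|E|$. For these we have $FP=\one_\cI P$ on all of $\cM$. Therefore $H_\cI(d_\beta)\leq Z(d_{\beta+D})+|E|$, that is,
\[
\delta(d_\beta)\leq Z(d_{\beta+D})-Z(d_\beta)+|E|.
\]
The differences on the right are non-negative, and their sum over all $\beta\geq0$ telescopes to at most $D|\cI|$.
\end{proof}

\subsection{Comparison with the symmetric group}
For $\pi\in\fS_m$, put
\[
T_\pi:=\{x\in K^m\mid x_{\pi(j)}^Q=x_j\ \text{ for all } j\in[m]\}.
\]
A cycle of length $l$ contributes a factor $\FF_{Q^l}$, so $T_\pi$ is an $\FF_Q$-vector space of dimension $m$. For $x\in T_\pi$, the polynomial $g_x:=\prod_j(X-x_j)$ lies in $\cM$. If the coordinates of $x$ are distinct, then the Frobenius permutes them by $\pi^{-1}$, and so $g_x\in\cI$ if and only if $\pi\in\cC$.

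\begin{lemma}\label{lem: Tpi}
A polynomial in $K[x_1,\dots,x_m]$ of partial degree less than $Q$ which vanishes on $T_\pi$ is zero. In particular, at most $m^2Q^{m-1}$ points of $T_\pi$ have two equal coordinates.
\end{lemma}

\begin{proof}
Replacing $x_{\pi(j)}^Q$ by $x_j$ lowers the degree of a monomial and preserves its values on $T_\pi$. So the $Q^m$ monomials of partial degree less than $Q$ span all functions on $T_\pi$. As $|T_\pi|=Q^m$, they form a basis. It follows that for $i\neq j$, the $\FF_Q$-linear map $x_i-x_j$ is non-zero on $T_\pi$, and its kernel has at most $Q^{m-1}$ elements.
\end{proof}

The next lemma passes from roots to coefficients. It involves no division by $m!$ in $K$.

\begin{lemma}\label{lem: symmetrize}
Let $\cS\subset\cM$, and let $Y\subset K^m$ be a set of points $x$ which have distinct coordinates and satisfy $g_x\in\cS$. The restrictions to $Y$ of the polynomials of partial degree at most $d$ form a space of dimension at most $m!\,H_\cS(d)$.
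\end{lemma}

\begin{proof}
Consider the operator
\[
A(P):=\prod_{i<j}(x_i-x_j)^{-1}\sum_{w\in\fS_m}\sgn(w)\,P(x_{w(1)},\dots,x_{w(m)}).
\]
It sends polynomials to symmetric polynomials over $\ZZ$, and hence also over $K$. Let $M$ run through the $m!$ monomials which have degree at most $j-1$ in $x_j$ for each $j$. If $P$ has partial degree at most $d$, then $A(MP)$ has partial degree at most $d+(m-1)-(m-1)=d$. It is therefore a polynomial of degree at most $d$ in the elementary symmetric polynomials, and defines a function of degree at most $d$ on $\cS$. So $P\mapsto(A(MP)|_\cS)_M$ is a linear map to a space of dimension $m!\,H_\cS(d)$.

It suffices to show that every $P$ in the kernel vanishes at every $z\in Y$. The polynomial
\[
M_z:=\prod_{i<j}(x_j-z_i)
\]
is a linear combination of the monomials $M$, so $A(M_zP)(z)=0$. Suppose that $M_z$ is non-zero at a reordering $y$ of $z$. Then $y_j\notin\{z_1,\dots,z_{j-1}\}$ for all $j$, which forces $y_m=z_m$, then $y_{m-1}=z_{m-1}$, and so on. Hence only $w=1$ contributes to $A(M_zP)(z)$, and this value equals $\pm P(z)$.
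\end{proof}

\begin{proposition}\label{prop: comparison}
Let $(\cS,\cW)$ be either $(\cI,\cC)$ or $(\cR,\cC')$. For $0\leq\beta\leq m-2$, we have
\[
H_\cS(d_{\beta+1})\geq\frac{Q^m}{m!}\Big(h_\beta(\cW)-\frac{2m^2}{Q}\,|\cW|\Big).
\]
\end{proposition}

\begin{proof}
Choose a set $\Lambda$ of $h_\beta(\cW)$ exponents $\lambda$ with $\max\lambda\leq\beta$ such that the functions $f_\lambda|_\cW$ are linearly independent over $L$. Let $\cP$ be the $K$-space of polynomials
\[
P=\sum_{\lambda\in\Lambda}P_\lambda(x)\prod_{i=1}^m x_i^{Q\lambda(i)},
\]
where each $P_\lambda$ has partial degree less than $Q-\beta$. Then $\dim\cP=(Q-\beta)^mh_\beta(\cW)$, and every $P\in\cP$ has partial degree at most $Q-\beta-1+Q\beta=d_{\beta+1}$.

On $T_\pi$, the polynomial $P$ agrees with
\[
\sum_{\lambda\in\Lambda}P_\lambda(x)\prod_{j=1}^m x_j^{\lambda(\pi(j))},
\]
whose partial degree is less than $Q$. If $P$ vanishes on $T_\pi$ for all $\pi\in\cW$, then Lemma~\ref{lem: Tpi} gives $\sum_\lambda P_\lambda(t)f_\lambda|_\cW=0$, whence $P=0$. So $\cP$ restricts injectively to $\bigcup_{\pi\in\cW}T_\pi$.

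Remove from this union the points with two equal coordinates, of which there are at most $m^2Q^{m-1}|\cW|$. Lemma~\ref{lem: symmetrize} applies to the remaining set, and we get
\[
m!\,H_\cS(d_{\beta+1})\geq(Q-\beta)^mh_\beta(\cW)-m^2Q^{m-1}|\cW|.
\]
Since $(Q-\beta)^m\geq Q^m-m^2Q^{m-1}$ and $h_\beta(\cW)\leq|\cW|$, the result follows.
\end{proof}

\section{Lower bounds for polynomials and circuits}\label{sec: bounds}

In this section we assume Theorem~\ref{thm: main-3}. Its proof, in Sections~\ref{sec: cells} and \ref{sec: ladders}, uses nothing from Sections~\ref{sec: Hilbert} and \ref{sec: bounds}.

\subsection{Approximation of irreducibility}\label{sec: approx}

\begin{proof}[Proof of Theorem~\ref{thm: main-2}]
Proposition~\ref{prop: comparison}, Theorem~\ref{thm: main-3} and Lemma~\ref{lem: HM} give
\begin{align*}
\sum_{\beta=1}^{m-1}\delta(d_\beta)
&\geq Q^m\Big(\frac{m-1}{2}+\frac{c_0}{\sqrt m}\Big)-2m^3Q^{m-1}-\frac{m-1}{2}(Q^m+Q^{m-1})\\
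&\geq Q^m\Big(\frac{c_0}{\sqrt m}-\frac3m\Big),
\end{align*}
where the last step uses $Q\geq m^4$.

Put $c_1:=c_0/6$ and $D:=\lceil c_1\sqrt m\,\rceil$, and let $E$ be the set on which $F\neq\one_\cI$. By Lemma~\ref{lem: HM}, the terms with $|\beta-m/2|\geq\sqrt{m\log m}$ contribute at most $Q^m/m$ to the sum above. There are at most $3\sqrt{m\log m}$ other terms, and we apply Lemma~\ref{lem: defect} to them. As $|\cI|\leq Q^m/m$, we obtain
\[
\frac{c_0}{\sqrt m}\leq\frac{D+4}{m}+3\sqrt{m\log m}\cdot\frac{|E|}{Q^m}.
\]
For large $m$ we have $D+4\leq c_0\sqrt m/2$, and then $|E|\geq c_1Q^m/(m\sqrt{\log m})$.
\end{proof}

\subsection{Irreducibility testing}\label{sec: irr}
We use the following form of the approximation theorem.

\begin{theorem}\label{thm: RS}
{\rm (See \cite{Ra87} and \cite{Sm87}.)} Let $\Gamma$ be a $p$-circuit of size $s$ and depth $\Delta$, and let $e$ be a positive integer. For every probability distribution on the inputs of $\Gamma$, there is a polynomial over $\FF_p$ of degree at most $((p-1)e)^\Delta$ which agrees with $\Gamma$ with probability at least $1-s\,2^{-e}$.
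\end{theorem}

\begin{proposition}\label{prop: circuit}
Let $m$ be sufficiently large and $Q\geq m^4$. Let $\Gamma$ be a $p$-circuit of size $s$ and depth $\Delta$, and substitute for its inputs functions $\cM\to\{0,1\}$ of degree at most $Q-1$. If the resulting function differs from $\one_\cI$ on at most $m^{-2}Q^m$ points, then
\[
(p-1)\,\lceil\log_2(sm^2)\rceil>(c_1\sqrt m)^{1/\Delta}.
\]
\end{proposition}

\begin{proof}
Apply Theorem~\ref{thm: RS} with $e=\lceil\log_2(sm^2)\rceil$ to the distribution of inputs coming from a uniform element of $\cM$. After substitution, we get a polynomial of degree at most $((p-1)e)^\Delta(Q-1)$ which differs from $\one_\cI$ on at most $2m^{-2}Q^m$ points. For large $m$, Theorem~\ref{thm: main-2} shows that its degree exceeds $c_1\sqrt m\,(Q-1)$.
\end{proof}

Now fix $q$ and let $n$ be large. Let $k$ be the least integer with $q^k\geq n^4$, and put
\begin{equation}\label{eqn: parameters}
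Q:=q^k,\qquad m:=\lfloor n/k\rfloor.
\end{equation}
Then $m^4\leq Q<qn^4$, and $m$ is at least a positive constant times $n/\log n$. For $g\in\FF_Q[X]$, let $g^{(i)}$ be obtained by raising the coefficients of $g$ to the power $q^i$. The norm
\[
\Nm(g):=g\,g^{(1)}\cdots g^{(k-1)}\ \in\FF_q[X]
\]
is multiplicative, and it is monic of degree $mk\leq n$ when $g\in\cM$.

\begin{lemma}\label{lem: norm}
\begin{itemize}
\item[(1)] For every $a\in\FF_Q$, each bit in the encoding of $\Nm(g(X+a))$ has degree at most $Q-1$ as a function of $g\in\cM$.
\item[(2)] If $g\in\cR$, then $\Nm(g)$ is reducible.
\item[(3)] Let $g\in\cI$ have a root $\alpha\in\FF_{Q^m}$. If $\FF_q(\alpha)=\FF_{Q^m}$, then $\Nm(g)$ is irreducible. If $\alpha$ generates $\FF_{Q^m}^\times$, then $\Nm(g)$ is primitive.
\end{itemize}
\end{lemma}

\begin{proof}
The coefficients of $g(X+a)$ have degree at most $1$ in those of $g$. So the coefficients of its norm have degree at most $1+q+\dots+q^{k-1}=(Q-1)/(q-1)$. Every function $\FF_q\to\{0,1\}$ is a polynomial of degree at most $q-1$, which proves (1). Assertion (2) follows from multiplicativity. Assertion (3) follows from the identity $\Nm(g)=\prod_{i=0}^{mk-1}(X-\alpha^{q^i})$.
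\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: main-1}~(1)]
Let $\Gamma$ be a $p$-circuit of size $s$ and depth $\Delta$ which decides irreducibility. At most $\sum_{j\leq mk/2}q^j\leq2Q^{m/2}$ elements of $\FF_{Q^m}$ fail to generate this field over $\FF_q$. By Lemma~\ref{lem: norm}, the function $g\mapsto\Gamma(\Nm(g))$ therefore differs from $\one_\cI$ on at most $2Q^{m/2}\leq m^{-2}Q^m$ points. Proposition~\ref{prop: circuit} gives
\[
\log_2s\geq\frac{(c_1\sqrt m)^{1/\Delta}}{p-1}-2\log_2m-1,
\]
and the assertion follows from \eqref{eqn: parameters}.
\end{proof}

\subsection{Primitivity testing}\label{sec: prim}
Keep the parameters \eqref{eqn: parameters}. As Proposition~\ref{prop: circuit} allows some errors, a standard second moment estimate is all that we need.

\begin{lemma}\label{lem: primitive}
For large $n$, there are at most $m^{-2}Q^m$ elements $\alpha\in\FF_{Q^m}$ such that none of the translates $\alpha-a$ with $a\in\FF_Q$ generates $\FF_{Q^m}^\times$.
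\end{lemma}

\begin{proof}
Let $\nu\leq m\log_2Q$ be the number of prime divisors of $Q^m-1$. Then
\[
\vartheta:=\frac{\varphi(Q^m-1)}{Q^m-1}\geq\frac1{\nu+1},
\]
and $2^\nu=O(Q^{m/8})$ by the divisor bound. Extend all complex characters $\chi$ of $\FF_{Q^m}^\times$ by $\chi(0)=0$. The indicator function of the generators is
\[
\psi=\vartheta\sum_\chi c_\chi\chi,\qquad c_\chi:=\frac{\mu(\operatorname{ord}\chi)}{\varphi(\operatorname{ord}\chi)},\qquad\sum_\chi|c_\chi|=2^\nu.
\]
Let $a\neq a'$. By the evaluation of Jacobi sums \cite[Chap.~5]{LN97}, the sum $\sum_\alpha\chi(\alpha-a)\chi'(\alpha-a')$ has absolute value at most $Q^{m/2}$, unless both characters are trivial, in which case it is $Q^m-2$.

For uniform $\alpha$, each variable $\psi(\alpha-a)$ has mean $\vartheta(1-Q^{-m})$. By the preceding paragraph, two distinct ones have covariance at most $\vartheta^24^\nu Q^{-m/2}$. Chebyshev's inequality shows that their sum over $a\in\FF_Q$ vanishes with probability
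\[
O\Big(\frac1{Q\vartheta}+4^\nu Q^{-m/2}\Big)=O\Big(\frac{m\log Q}{Q}\Big).
\]
Since $Q\geq m^4$, this is at most $m^{-2}$ for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: main-1}~(2)]
Let $\Gamma$ be a $p$-circuit of size $s$ and depth $\Delta$ which decides primitivity. Consider the function
\[
g\longmapsto\bigvee_{a\in\FF_Q}\Gamma\big(\Nm(g(X+a))\big).
\]
By Lemmas~\ref{lem: norm} and \ref{lem: primitive}, it vanishes on $\cR$ and equals $1$ on all but at most $m^{-2}Q^m$ points of $\cI$. We may apply Proposition~\ref{prop: circuit} with size $Qs+1$ and depth $\Delta+1$. As $\log Q=O(\log n)$, the assertion follows.
\end{proof}

\section{Cells in the symmetric group}\label{sec: cells}

\subsection{Cells and their splittings}

\begin{definition}
A \emph{cell} is a sequence $\sigma=((J_1,S_1),\dots,(J_l,S_l))$, where $(J_i)_i$ and $(S_i)_i$ are ordered partitions of $[m]$ with $|J_i|=|S_i|\geq1$. The pairs $(J_i,S_i)$ are its \emph{blocks}. We also write $\sigma$ for the set
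\[
\{\pi\in\fS_m\mid\pi(J_i)=S_i\ \text{ for all } i\}.
\]
A \emph{word} of $\sigma$ is a listing $a_1,\dots,a_m$ of $[m]$ in which the elements of $S_1$ come first, then those of $S_2$, and so on.
\end{definition}

A cell has $|\sigma|=\prod_i|S_i|!$ elements and the same number of words. We write $\des(a)$ for the number of indices $j$ with $a_j>a_{j+1}$ in a word $a$. The cell with a single block is denoted by $\fS_m$. A cell is \emph{complete} if all of its blocks have size one.

Order $\ZZ^2$ lexicographically. An exponent $\lambda:[m]\to\ZZ_{\geq0}$ is \emph{adapted} to $\sigma$ if
\[
(\lambda(a),a)<(\lambda(a'),a')\quad\text{whenever } a\in S_i,\ a'\in S_{i+1}\text{ and } 1\leq i<l.
\]
Let $V_\beta(\sigma)$ be the $L$-span of the functions $f_\lambda|_\sigma$ with $\lambda$ adapted to $\sigma$ and $\max\lambda\leq\beta$. For $\cW\subset\fS_m$, let $h_\beta(\cW,\sigma)$ be the dimension of the restriction of $V_\beta(\sigma)$ to $\cW\cap\sigma$. In particular, $h_\beta(\cW,\fS_m)=h_\beta(\cW)$.

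Let $J$ be a non-empty proper subset of some $J_i$. For $S\subset S_i$ with $|S|=|J|$, let $\sigma_S$ be the cell obtained by replacing $(J_i,S_i)$ with the two consecutive blocks
\[
(J,S),\quad(J_i\setminus J,\ S_i\setminus S).
\]
We call the family $(\sigma_S)_S$ the \emph{splitting of $\sigma$ along $J$}. It partitions the elements of $\sigma$, and it also partitions the words of $\sigma$.

\begin{lemma}\label{lem: splitting}
For every splitting, every $\cW\subset\fS_m$ and every $\beta$, we have
\[
h_\beta(\cW,\sigma)\geq\sum_Sh_\beta(\cW,\sigma_S).
\]
\end{lemma}

\begin{proof}
For each $S$, choose a non-singular matrix $M_S=(f_\lambda(\pi))$ of size $h_\beta(\cW,\sigma_S)$. Its rows are indexed by exponents adapted to $\sigma_S$ with $\max\lambda\leq\beta$, and its columns by elements of $\cW\cap\sigma_S$. All of these exponents are adapted to $\sigma$. Let $M=(f_\lambda(\pi))$ be the square matrix formed from all the chosen rows and columns. It suffices to show that $\det M\neq0$.

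Let $\lambda$ be a row chosen for $S$, and let $\pi$ be a column chosen for $S'$. The monomial $f_\lambda(\pi)$ has degree $\lambda(S'):=\sum_{a\in S'}\lambda(a)$ in the variables $t_j$ with $j\in J$. As $\lambda$ is adapted to $\sigma_S$, the set $S$ consists of the $|J|$ elements $a\in S_i$ for which $(\lambda(a),a)$ is smallest. Adding up these pairs, we find that
\begin{equation}\label{eqn: lex}
\Big(\lambda(S'),\ \sum_{a\in S'}a\Big)>\Big(\lambda(S),\ \sum_{a\in S}a\Big)\qquad\text{if } S'\neq S.
\end{equation}

Let $\varepsilon$ be a new variable. Replace $t_j$ by $\varepsilon t_j$ for $j\in J$, and divide each row $\lambda$ chosen for $S$ by $\varepsilon^{\lambda(S)}$. By \eqref{eqn: lex}, all entries remain polynomials in $\varepsilon$. At $\varepsilon=0$, the block in position $(S,S)$ is $M_S$. A block in position $(S,S')$ with $S'\neq S$ vanishes there unless $\sum_{a\in S'}a>\sum_{a\in S}a$. So we obtain a block triangular matrix with non-singular diagonal blocks, whence $\det M\neq0$.
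\end{proof}

\subsection{Separated cells}
For $S,S'\subset[m]$, write $S<S'$ if every element of $S$ is smaller than every element of $S'$. A cell is \emph{separated} if, for each $i<l$, either $S_i<S_{i+1}$ or $S_i>S_{i+1}$. In this case, $b(\sigma)$ denotes the number of indices $i$ with $S_i>S_{i+1}$. A complete cell is separated, and $b(\sigma)$ is then the number of descents of its unique word.

Given a block $(J,S)$ and $e\geq0$, let $U_e(J,S)$ be the $L$-span of the functions
\[
\gamma\longmapsto\prod_{j\in J}t_j^{\mu(\gamma(j))},\qquad\mu:S\to\{0,\dots,e\},
\]
on the set of bijections $\gamma:J\to S$. Thus $U_0(J,S)$ consists of the constants.

\begin{lemma}\label{lem: product}
Let $\sigma$ be separated, and let $\phi_i\in U_{e_i}(J_i,S_i)$ for $1\leq i\leq l$. Then the function $\pi\mapsto\prod_i\phi_i(\pi|_{J_i})$ lies in $V_\beta(\sigma)$ for all $\beta\geq b(\sigma)+\sum_ie_i$.
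\end{lemma}

\begin{proof}
By linearity, we may assume that each $\phi_i$ is given by a single exponent $\mu_i$. For $a\in S_i$, put
\[
\lambda(a):=\mu_i(a)+\sum_{i'<i}e_{i'}+\#\{i'<i\mid S_{i'}>S_{i'+1}\}.
\]
For $a\in S_i$ and $a'\in S_{i+1}$, we have $\lambda(a)\leq\lambda(a')$, with strict inequality if $a>a'$. Hence $\lambda$ is adapted to $\sigma$, and $\max\lambda\leq b(\sigma)+\sum_ie_i$. As $\lambda-\mu_i$ is constant on $S_i$, the function $f_\lambda|_\sigma$ is a non-zero constant multiple of the given product.
\end{proof}

\begin{lemma}\label{lem: small}
Let $(J,S)$ be a block of size $\ell$. Then $U_{\ell-1}(J,S)$ contains all functions. If $\ell=3$ and $p=2$, then $U_1(J,S)$ consists of the functions whose six values have sum zero.
\end{lemma}

\begin{proof}
The space $U_e(J,S)$ consists of the polynomials of partial degree at most $e$ in the functions $\gamma\mapsto t_{\gamma^{-1}(a)}$, for $a\in S$. Each of these functions takes $\ell$ values, and together they determine $\gamma$. So the first assertion follows from Lagrange interpolation.

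Let $\ell=3$ and $p=2$. An exponent $\mu:S\to\{0,1\}$ takes the same value at two points. Hence the six values of the corresponding function are equal in pairs, and their sum is zero. It remains to show that $\dim U_1(J,S)\geq5$. After relabelling, this dimension is $h_1(\fS_3)$ for $m=3$. Split $\fS_3$ repeatedly into six complete cells. Five of the six words have at most one descent, and Lemma~\ref{lem: product} gives $h_1(\fS_3,\sigma)=1$ for the corresponding cells. Now Lemma~\ref{lem: splitting} gives $h_1(\fS_3)\geq5$.
\end{proof}

\subsection{The excess of a cell}

\begin{definition}
The \emph{excess} of a cell $\sigma$ is
\[
\ex(\sigma):=\sum_{\beta=0}^{m-2}\big(h_\beta(\cC,\sigma)+h_\beta(\cC',\sigma)\big)-\sum_{a}\big(m-1-\des(a)\big),
\]
where $a$ runs through the words of $\sigma$.
\end{definition}

For $\sigma=\fS_m$, the second sum is $m!\,(m-1)/2$. So Theorem~\ref{thm: main-3} is equivalent to
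\begin{equation}\label{eqn: goal}
\ex(\fS_m)\geq c_0\sqrt m\,(m-1)!.
\end{equation}

\begin{proposition}\label{prop: excess}
For every splitting, we have $\ex(\sigma)\geq\sum_S\ex(\sigma_S)$. Moreover, $\ex(\sigma)\geq0$ for every cell $\sigma$.
\end{proposition}

\begin{proof}
A splitting partitions the words, so the first assertion follows from Lemma~\ref{lem: splitting}. It is then enough to prove the second assertion for a complete cell $\sigma$, say with word $a$. The unique element of $\sigma$ lies in $\cC$ or in $\cC'$, and Lemma~\ref{lem: product} gives $1\in V_\beta(\sigma)$ for $\beta\geq\des(a)$. There are $m-1-\des(a)$ such values of $\beta$ in $\{0,\dots,m-2\}$.
\end{proof}

\section{Ladders and long cycles}\label{sec: ladders}

Put $\ell:=3$ if $p=2$, and $\ell:=2$ otherwise. Fix a primitive $\ell$th root of unity $\omega\in K$.

\subsection{The excess of a ladder}

\begin{definition}
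A \emph{ladder of length $r\geq1$} is a separated cell $\sigma$ with the following properties.
\begin{itemize}
\item[(1)] There are $r$ blocks $(J_{i_1},S_{i_1}),\dots,(J_{i_r},S_{i_r})$ of size $\ell$, and all other blocks have size one.
\item[(2)] The sets $J_{i_k}$ and $S_{i_k}$ can be identified with $\ZZ/\ell\ZZ$ in such a way that $\pi\in\sigma$ is an $m$-cycle if and only if $\gamma_r\cdots\gamma_1$ is an $\ell$-cycle. Here $\gamma_k$ is the permutation of $\ZZ/\ell\ZZ$ given by $\pi:J_{i_k}\to S_{i_k}$.
\end{itemize}
\end{definition}

\begin{proposition}\label{prop: ladder}
A ladder $\sigma$ of length $r$ satisfies $\ex(\sigma)\geq|\sigma|\sqrt r/13$.
\end{proposition}

\begin{proof}
\emph{Coordinates.} Since $\ell\leq3$, every permutation of $\ZZ/\ell\ZZ$ is affine. Write $\gamma_k(y)=u_ky+x_k$. This identifies $\sigma$ with the set of pairs $(\bu,\bx)$, where $\bu\in((\ZZ/\ell\ZZ)^\times)^r$ and $\bx\in(\ZZ/\ell\ZZ)^r$. The elements with a given $\bu$ form a \emph{slice}, and we call it \emph{even} if $u_1\cdots u_r=1$. At least half of the slices are even. We have
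\[
\gamma_r\cdots\gamma_1(y)=u_1\cdots u_r\,y+\eta\cdot\bx,\qquad\text{where }\eta_k:=u_{k+1}\cdots u_r\neq0.
\]
So a slice which is not even lies in $\cC'$. In an even slice, $\cC'$ is the hyperplane $\eta\cdot\bx=0$, and $\cC$ is its complement.

\emph{Functions and weights.} For $a\in\ZZ/\ell\ZZ$, define $\phi_{1,a}(u,x):=\omega^{ax}$. When $\ell=3$, define also
\[
\phi_{2,a}(u,x):=\begin{cases}\omega^{ax},&\text{if } u=2,\\0,&\text{if } u=1.\end{cases}
\]
Assign the weights
\[
\wt(1,0):=0,\qquad\wt(v,a):=1\ \text{ for } a\neq0,\qquad\wt(2,0):=2\ \text{ when }\ell=3.
\]
Lemma~\ref{lem: small} shows that $\phi_{v,a}$ lies in $U_{\wt(v,a)}$ for each block of size $\ell$. Put
\[
\phi_{\bv,\ba}(\bu,\bx):=\prod_{k=1}^r\phi_{v_k,a_k}(u_k,x_k),\qquad
\wt(\bv,\ba):=b(\sigma)+\sum_{k=1}^r\wt(v_k,a_k).
\]
By Lemma~\ref{lem: product}, we have $\phi_{\bv,\ba}\in V_\beta(\sigma)$ for all $\beta\geq\wt(\bv,\ba)$.

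The cell has $m-r(\ell-1)$ blocks, so $\wt(\bv,\ba)\leq b(\sigma)+r(\ell-1)\leq m-1$. There are $|\sigma|$ pairs $(\bv,\ba)$, and their average weight is $b(\sigma)+r(\ell-1)/2$. As $\sigma$ is separated, this is also the average number of descents of its words.

Suppose now that $\cF$ and $\cF'$ are sets of pairs $(\bv,\ba)$, not necessarily disjoint, with $|\cF|+|\cF'|=|\sigma|$. Suppose also that the corresponding functions are linearly independent on $\cC\cap\sigma$ and on $\cC'\cap\sigma$, respectively. A function of weight $w$ is available for $m-1-w$ values of $\beta$ in the definition of the excess. Hence
\begin{equation}\label{eqn: saving}
\ex(\sigma)\geq\sum_{\text{all }(\bv,\ba)}\wt(\bv,\ba)-\sum_{\cF}\wt(\bv,\ba)-\sum_{\cF'}\wt(\bv,\ba).
\end{equation}

\emph{Choice of $\cF$ and $\cF'$.} The function $\phi_{\bv,\ba}$ equals $\omega^{\ba\cdot\bx}$ on the slice $\bu=\bv$. When $\ell=2$, there is only one slice. When $\ell=3$, this function vanishes on the slice $\bu$ unless
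\[
\{k\mid v_k=2\}\subset\{k\mid u_k=2\}.
\]
Given a linear relation, we may restrict it to the slice of a vector $\bv$ which is minimal for this inclusion among those occurring. So it suffices to check independence for each $\bv$ separately, on the slice $\bu=\bv$.

If the slice $\bv$ is not even, put all $\ell^r$ pairs $(\bv,\ba)$ in $\cF'$. They give distinct characters, and they contribute zero to \eqref{eqn: saving}.

If the slice $\bv$ is even, divide the vectors $\ba$ into the cosets of the line spanned by $\eta$. From each coset, put one member of least weight in $\cF'$, and put all members except one of greatest weight in $\cF$. Again we have made $\ell^r$ choices. The members of $\cF'$ restrict to distinct characters of the hyperplane $\eta\cdot\bx=0$, so they are independent there. A combination $\sum_\ba c_\ba\omega^{\ba\cdot\bx}$ which vanishes off this hyperplane is unchanged under multiplication by $\omega^{\eta\cdot\bx}$. Its coefficients are therefore constant on cosets. As $\cF$ omits a member of every coset, its functions are independent off the hyperplane.

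\emph{The contribution of an even slice.} Each coset contributes to \eqref{eqn: saving} the difference between its greatest and least weights. So the slice contributes at least
\[
\frac1\ell\sum_\ba\big|\wt(\bv,\ba+\eta)-\wt(\bv,\ba)\big|=\ell^{r-1}\,\EE|Y|,
\]
where $\ba$ is uniform, $Y:=Y_1+\dots+Y_r$, and $Y_k:=\wt(v_k,a_k+\eta_k)-\wt(v_k,a_k)$. The $Y_k$ are independent. They are uniform on $\{\pm1\}$ if $\ell=2$, and on $\{0,\pm1\}$ if $\ell=3$. Thus $\EE Y^2\geq2r/3$ and $\EE Y^4\leq3(\EE Y^2)^2$. By H\"older's inequality,
\[
\EE|Y|\geq\frac{(\EE Y^2)^{3/2}}{(\EE Y^4)^{1/2}}\geq\frac{\sqrt{2r}}{3}.
\]
Summing over the even slices, we obtain $\ex(\sigma)\geq|\sigma|\sqrt{2r}/18\geq|\sigma|\sqrt r/13$.
\end{proof}

\subsection{Construction of ladders}\label{sec: construction}
Let $m$ be large, and put
\[
R:=\lfloor m/24\rfloor,\qquad r:=\lfloor R/10^4\rfloor.
\]
We split $\fS_m$ repeatedly by the following rule, which is applied separately to each cell that arises.

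\begin{itemize}
\item[(1)] Split along $J_1:=\{1,\dots,\ell\}$.
\item[(2)] Suppose that the current cell consists of blocks $(J_1,S_1),\dots,(J_i,S_i)$ of size $\ell$, followed by one remaining block. If $S_i\cap J_1\neq\emptyset$, stop. Otherwise, if $i<R$, split along $J_{i+1}:=S_i$ and repeat this step, and if $i=R$, go to Step (3).
\item[(3)] Call an index $i<R$ \emph{free} if $i\equiv2\bmod3$ and $S_{i-1}<S_i<S_{i+1}$. If there are fewer than $r$ free indices, stop. Otherwise, keep the blocks of the first $r$ free indices $i_1<\dots<i_r$, and split all other blocks into blocks of size one. We call the resulting cells \emph{final}.
\end{itemize}

The splitting in Step (2) is allowed. Indeed, $S_i$ is disjoint from $J_1$ and from $J_2=S_1,\dots,J_i=S_{i-1}$, and $\ell R<m$. For a final cell, we keep the numbering of the sets $J_i$ and $S_i$ from Step (2).

\begin{lemma}\label{lem: final}
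A final cell $\sigma$ which contains an $m$-cycle is a ladder of length $r$.
\end{lemma}

\begin{proof}
The neighbours of the kept block of index $i$ are blocks of size one, coming from the blocks of indices $i-1$ and $i+1$. As $i$ is free, $\sigma$ is separated.

Put $J^*:=\bigcup_kJ_{i_k}$ and $S^*:=\bigcup_kS_{i_k}$. All elements of $\sigma$ agree outside $J^*$. So a cycle of some $\pi\in\sigma$ which avoids $J^*$ is a cycle of every element of $\sigma$. Since $\sigma$ contains an $m$-cycle, there is no such cycle. Therefore $\pi\in\sigma$ is an $m$-cycle if and only if its first return map on $J^*$ is a single cycle.

For $a\in S^*$, let $\rho(a)$ be the first term of the sequence $a,\pi(a),\pi^2(a),\dots$ which lies in $J^*$. This does not depend on $\pi\in\sigma$. The first return map is $\rho\circ\pi$, so $\rho:S^*\to J^*$ is a bijection. The relations $\pi(J_i)=S_i=J_{i+1}$ show that $\rho(S_{i_k})=J_{i_{k+1}}$ for $k<r$. Consequently, $\rho(S_{i_r})=J_{i_1}$.

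Identify each $J_{i_k}$ with $\ZZ/\ell\ZZ$ in any way, and transport these identifications to the sets $S_{i_k}$ by $\rho^{-1}$. The first return map permutes the $r$ sets $J_{i_k}$ cyclically, and its $r$th power acts on $J_{i_1}$ as $\gamma_r\cdots\gamma_1$. It is a single cycle exactly when this product is an $\ell$-cycle.
\end{proof}

\begin{lemma}\label{lem: half}
For all $m$ larger than an absolute constant, at least half of the $m$-cycles lie in final cells.
\end{lemma}

\begin{proof}
Choose $\pi\in\cC$ uniformly, and follow the cells which contain it. In Step (2), we then have $S_i=\pi^i(J_1)$. For $1\leq i\leq R$ and $j\in J_1$, the point $\pi^i(j)$ is uniform in $[m]\setminus\{j\}$. So the probability of stopping in Step (2) is at most
\[
\frac{R\,\ell(\ell-1)}{m-1}\leq\frac{m}{4(m-1)}\leq\frac13.
\]

Condition on reaching Step (3). The $\ell R$ points $\pi^i(j)$, for $1\leq i\leq R$ and $j\in J_1$, are then distinct and lie outside $J_1$. The conditional distribution of $\pi$ is invariant under conjugation by the permutations which fix $J_1$ pointwise. Hence these points form a uniform injective sequence in $[m]\setminus J_1$.

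The relative orders within disjoint parts of such a sequence are independent and uniform. So the $\lfloor R/3\rfloor$ indices $i<R$ with $i\equiv2\bmod3$ are free independently, each with probability
\[
\frac{(\ell!)^3}{(3\ell)!}\geq\frac1{1680}.
\]
As $3\cdot1680<10^4$, the law of large numbers shows that there are at least $r$ free indices with conditional probability tending to $1$. This completes the proof.
\end{proof}

\Subsubsec{Proof of Theorem~\ref{thm: main-3}}
Apply Proposition~\ref{prop: excess} to every splitting made above. It shows that $\ex(\fS_m)$ is at least the sum of the excesses of the final cells which contain an $m$-cycle. By Lemma~\ref{lem: final}, these cells are ladders of length $r$. By Lemma~\ref{lem: half}, they have at least $(m-1)!/2$ elements in total. Thus Proposition~\ref{prop: ladder} gives
\[
\ex(\fS_m)\geq\frac{\sqrt r}{26}\,(m-1)!.
\]
For large $m$ we have $r\geq m/500^2$, and so $\sqrt r/26\geq c_0\sqrt m$. This proves \eqref{eqn: goal}, and hence the theorem. \hfill$\Box$

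\end{document}
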